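\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\D}{{\rm D}}
\newcommand{\DD}{{\rm D}^2}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\RRR}{{\rm R}}
\newcommand{\HHH}{{\rm H}}
\newcommand{\hh}{{\rm h}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Monotonicity and rigidity for bounded static potentials]{A short proof of the Monotonicity-Rigidity Theorem \\ for bounded static potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Monotonicity-Rigidity Theorem of Agostiniani and Mazzieri for asymptotically flat static vacuum metrics. If $u$ is the static potential, then $|\D u|^{(n-2)/(n-1)}$ is a subsolution, and $1-u^2$ is a solution, of one and the same linear equation. The monotone quantities are level set integrals of powers of the quotient of these two functions, and the theorem follows from Green's identity and the chain rule. The proof needs no conformal change, no auxiliary tensor, no splitting theorem, and no estimate on the size of the level sets or of the critical set.
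\end{abstract}

\maketitle

\noindent\textsc{MSC (2020): 53C21, 53C24, 83C57, 35N25.}

\smallskip
\noindent\underline{Keywords}: static metrics, monotonicity formulas, Schwarzschild solution.

\section{Introduction and statements of the results}

\subsection{Setting of the problem.}
Let $(M,g_0)$ be a connected Riemannian manifold of dimension $n\geq 3$, whose boundary is compact, nonempty and possibly disconnected. Given a constant $u_0\in[0,1)$, we call $(M,g_0,u)$ a {\em static solution} if $g_0$ and $u$ are smooth up to the boundary and
\begin{equation}
\label{eq:pb}
\left\{
\begin{array}{rcll}
u\,\Ric &=& \DD u & \hbox{in } M,\\
\Delta u &=& 0 & \hbox{in } M,\\
u &=& u_0 & \hbox{on } \pa M,\\
u &\to& 1 & \hbox{at infinity}.
\end{array}
\right.
\end{equation}
Here $\D$, $\Delta$ and $\Ric$ are the connection, the Laplacian and the Ricci tensor of $g_0$. We adopt the decay conditions of~\cite{AM}.

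\begin{definition}
\label{def:AF}
A static solution is {\em asymptotically flat with mass $m>0$} if, outside a compact set, $M$ consists of a single end, with a chart $x$ onto the exterior of a ball of $\R^n$ in which
\begin{equation*}
(g_0)_{ij}=\delta_{ij}+o_2\big(|x|^{\frac{2-n}{2}}\big),\qquad u=1-m|x|^{2-n}+o_2\big(|x|^{2-n}\big),\qquad\hbox{as $|x|\to+\infty$.}
\end{equation*}
The notation $\phi=o_2(|x|^{-\tau})$ means that $\pa^J\phi=o(|x|^{-\tau-|J|})$ for $|J|\leq2$.
\end{definition}

The model is the {\em Schwarzschild solution} of mass $m$, that is
\begin{equation}
\label{eq:schw}
g_0=\frac{dr\otimes dr}{1-2m\,r^{2-n}}+r^2g_{\Sph^{n-1}},\qquad u=\sqrt{1-2m\,r^{2-n}},
\end{equation}
restricted to the region where $u\geq u_0$. For $n=3$, $u_0=0$ and connected boundary there are no other solutions, by the work of Israel~\cite{Isr}, M\"uller zum Hagen, Robinson and Seifert~\cite{MRS}, and Robinson~\cite{Rob}. Agostiniani and Mazzieri~\cite{AM} deduced this fact, together with several sharp inequalities in all dimensions, from the theorem that we are going to reprove.

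\subsection{Statements of the main results.}
For $p\geq0$ and $t\in[u_0,1)$, set
\begin{equation}
\label{eq:Up}
U_p(t)=\Big(\frac{2m}{1-t^2}\Big)^{\!\frac{(p-1)(n-1)}{n-2}}\!\!\int\limits_{\{u=t\}}\!\!|\D u|^p\,\rmd\sigma,
\end{equation}
where $\sigma$ is the $(n-1)$-dimensional Hausdorff measure. We write $\HHH$ for the mean curvature of the level sets with respect to $\nu=\D u/|\D u|$, and $\RRR^{\pa M}$ for the scalar curvature of $\pa M$. The following is~\cite[Theorem 1.1]{AM}.

\begin{theorem}[Monotonicity-Rigidity Theorem]
\label{thm:main}
Every asymptotically flat static solution $(M,g_0,u)$ with mass $m>0$ has the following properties.
\begin{itemize}
\item[(i)] If $p\geq1$, then $U_p$ is continuous on $[u_0,1)$.

\smallskip
\item[(ii)] If $p\geq3$, then $U_p$ is of class $\mathscr C^1$ on $[u_0,1)$, and at every $t\in[u_0,1)$
\begin{equation}
\label{eq:der}
U_p'(t)=-(p-1)\Big(\frac{2m}{1-t^2}\Big)^{\!\frac{(p-1)(n-1)}{n-2}}\!\!\!\int\limits_{\{u=t\}}\!\!\!|\D u|^{p-1}\Big[\HHH-2\,\frac{n-1}{n-2}\,\frac{u\,|\D u|}{1-u^2}\Big]\rmd\sigma\leq0.
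\end{equation}
If equality holds at some $t>0$, then $(M,g_0,u)$ is isometric to the Schwarzschild solution of mass $m$.

\smallskip
\item[(iii)] If $p\geq3$ and $u_0=0$, then $U_p'(0)=\lim_{t\to0^+}U_p'(t)=0$. The limit $U_p''(0)=\lim_{t\to0^+}U_p'(t)/t$ exists, and
\begin{equation}
\label{eq:der2}
U_p''(0)=-\frac{p-1}{2}\,(2m)^{\frac{(p-1)(n-1)}{n-2}}\!\int\limits_{\pa M}|\D u|^{p-2}\Big[\RRR^{\pa M}-4\,\frac{n-1}{n-2}\,|\D u|^2\Big]\rmd\sigma\leq0.
\end{equation}
If equality holds, then $(M,g_0,u)$ is isometric to the Schwarzschild solution of mass $m$.
\end{itemize}
\end{theorem}

\begin{remark}
\label{rem:crit}
Critical values of $u$ are allowed in the statement. Since $|\HHH|\,|\D u|\leq|\DD u|$, the integrand in~\eqref{eq:der} extends continuously by zero to the critical points, where the integrand in~\eqref{eq:Up} also vanishes for $p\geq1$. Hence both integrals can be taken over the regular part of $\{u=t\}$. Their finiteness is part of what we prove.
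\end{remark}

A few more lines give the second theorem of~\cite{AM}, along with the global monotonicity for smaller exponents, for which see~\cite{AMO,CCLS}.

\begin{theorem}
\label{thm:refined}
In the setting of Theorem~\ref{thm:main}, let $\overline u_0\in[u_0,1)$ be such that $u$ has no critical points in $\{u\geq\overline u_0\}$.
\begin{itemize}
\item[(i)] If $p\geq0$, then $U_p$ is smooth on $(\overline u_0,1)$.

\smallskip
\item[(ii)] If $p\geq2-1/(n-1)$, then $U_p$ is nonincreasing on all of $[u_0,1)$. If moreover $U_p'$ vanishes somewhere in $(\overline u_0,1)$, then $(M,g_0,u)$ is isometric to the Schwarzschild solution of mass $m$.
\end{itemize}
\end{theorem}

\subsection{Strategy of the proof.}
Throughout the paper we use the notation
\begin{equation}
\label{eq:notation}
\alpha=\frac{n-2}{n-1},\qquad\beta=\frac{p-1}{\alpha},\qquad f=|\D u|^\alpha,\qquad v=\frac{1-u^2}{2m},\qquad P=\frac fv,
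\end{equation}
so that
\begin{equation}
\label{eq:UpP}
U_p(t)=\int\limits_{\{u=t\}}\!\!P^\beta\,|\D u|\,\rmd\sigma .
\end{equation}
Consider the operator $L\phi=u\dive(\D\phi/u)$. The harmonicity of $u$ says that $Lv=0$, while the formula of Bochner and the refined Kato inequality give $Lf\geq0$. By Green's identity, the quotient $P$ is then a subsolution for the weight $v^2/u$, and so is every convex nondecreasing function of $P$. Consequently $U_p$ is a convex function of $1/(1-t^2)$. It is also bounded, and a bounded convex function on a right half-line is nonincreasing. In the equality case $P$ is constant, and the metric is found by integrating a linear ordinary differential equation.

Let us compare this with the proofs known to us. The one in~\cite{AM} passes to a conformal, asymptotically cylindrical metric. It relies on measure estimates for the level sets and the critical sets of harmonic functions, and it ends with a splitting theorem. Agostiniani, Mazzieri and Oronzio~\cite{AMO} extend the monotonicity to sub-static metrics and to smaller exponents, again through the conformal metric and the measure properties of the critical set. Nozawa, Shiromizu, Izumi and Yamada~\cite{NSIY} and Cederbaum, Cogo, Leandro and dos Santos~\cite{CCLS} work in the metric $g_0$ and generalize the divergence identities of~\cite{MRS,Rob}. They use vector fields with specially adjusted coefficients, and they express the divergence through an auxiliary tensor of order two or three. In~\cite{CCLS} this leads to the monotonicity of $U_p$, and rigidity comes from classifying the solutions whose tensor vanishes.

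The vector field that we integrate is, up to normalization, the one of~\cite{AM}, and it belongs to the family in~\cite{CCLS}. Our contribution is to obtain it from the pair $Lf\geq0$, $Lv=0$. This replaces the conformal and tensorial computations by the product and chain rules, and it leaves a single integration by parts lemma as the only analysis at the critical set.

The remaining ideas have precedents. The subharmonicity of $|\D u|^\alpha$ in $\R^n$ is due to Stein and Weiss~\cite{SW}. For $n=3$ this power occurs in~\cite{Isr,MRS}, and Gigli and Violo~\cite{GV} base monotonicity formulas in ${\rm RCD}(0,N)$ spaces on the subharmonicity of such powers. Deducing the sign of the derivative from boundedness is an argument of Colding and Minicozzi~\cite{CM}. An affine function of $1/(1-t^2)$ serves as the variable in~\cite{AMO}. Cut-off functions of $|\D u|$ are used in~\cite{AM2,AMO,BPP}.

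Besides textbook material we quote one result, which~\cite{AM} needs as well: {\em on $\{u>0\}\setminus\pa M$ there is a real analytic atlas in which $g_0$ and $u$ are real analytic} (\cite{MzH}; see~\cite[Section 4]{Chr} for arbitrary $n$). Its only role is to propagate the constancy of $P$ from an open set to $M$.

\subsection{Summary.}
Section~\ref{sec:reform} contains the differential identity for $P$ and shows that $P$ is constant only on the Schwarzschild solution. The identity is integrated in Section~\ref{sec:integral}, by means of a divergence theorem proved in the Appendix. The two theorems are deduced in Section~\ref{sec:proofs}.

\section{A reformulation of the problem in terms of a quotient}
\label{sec:reform}

\subsection{The geometry of the level sets.}
By the Strong Maximum Principle and the Hopf Lemma, $u_0<u<1$ in $M\setminus\pa M$ and $|\D u|>0$ on $\pa M$. The sets $\{u\leq t\}$ are compact for $t<1$. Definition~\ref{def:AF} gives, as $|x|\to+\infty$,
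\begin{equation}
\label{eq:asym}
v\sim|x|^{2-n},\qquad|\D u|\sim\frac{\pa u}{\pa|x|}\sim m(n-2)|x|^{1-n},\qquad|{\rm Riem}|=o(|x|^{-2}).
\end{equation}
Hence $P\to(m(n-2))^\alpha$ at infinity, and $P$ is bounded on $M$. Moreover, for $t$ close to $1$ the level set $\{u=t\}$ is a regular radial graph, so it is diffeomorphic to $\Sph^{n-1}$.

We let $M_*=\{|\D u|>0\}$ and $\Sigma_t=\{u=t\}\cap M_*$. The smooth hypersurface $\Sigma_t$ has second fundamental form $\hh$, with trace $\HHH$ and trace-free part $\mathring\hh$, and $\D^\top$ denotes the tangential gradient. Since $\Delta u=0$, the tangential, mixed and normal blocks of $\DD u$ are
\begin{equation}
\label{eq:blocks}
|\D u|\,\hh,\qquad\D^\top|\D u|,\qquad\langle\D|\D u|,\nu\rangle=-\HHH\,|\D u|.
\end{equation}
Regarding $\Ric$ as an endomorphism, we also have $\D|\D u|=u\,\Ric(\nu)$. Therefore, in $M_*$,
\begin{align}
\label{eq:DP}
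\D\log P&=u\,\Big(\alpha\,\frac{\Ric(\nu)}{|\D u|}+\frac{2\,\D u}{1-u^2}\Big),\\
\label{eq:nuP}
\langle\D\log P,\nu\rangle&=-\alpha\,\Big[\HHH-\frac2\alpha\,\frac{u\,|\D u|}{1-u^2}\Big].
\end{align}

\subsection{The differential identity.}

\begin{proposition}
\label{prop:id}
For every smooth function $\Psi:(0,+\infty)\to\R$, in $M_*\setminus\pa M$ we have
\begin{equation}
\label{eq:id}
\dive\Big(\frac{v^2}{u}\,\D\Psi(P)\Big)=\frac{v^2}{u}\Big[P\,\Psi'(P)\big(\alpha|\mathring\hh|^2+|\D^\top\!\log P|^2\big)+\Psi''(P)\,|\D P|^2\Big].
\end{equation}
\end{proposition}

\begin{proof}
Let $L\phi=u\dive(\D\phi/u)=\Delta\phi-\langle\D u,\D\phi\rangle/u$. From $\D v/u=-\D u/m$ we get $Lv=0$. Since $\Ric(\D u,\D u)=\langle\D u,\D|\D u|^2\rangle/(2u)$, the Bochner formula reads $L|\D u|^2=2|\DD u|^2$. By the chain rule,
\begin{equation*}
Lf=\alpha\,|\D u|^{\alpha-2}\Big(|\DD u|^2-(2-\alpha)\big|\D|\D u|\big|^2\Big).
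\end{equation*}
By~\eqref{eq:blocks},
\begin{align*}
|\DD u|^2&=|\D u|^2\Big(|\mathring\hh|^2+\frac{n}{n-1}\,\HHH^2\Big)+2\,\big|\D^\top|\D u|\big|^2,\\
\big|\D|\D u|\big|^2&=|\D u|^2\,\HHH^2+\big|\D^\top|\D u|\big|^2.
\end{align*}
As $2-\alpha=n/(n-1)$, the terms in $\HHH^2$ cancel. As $\alpha\,\D^\top\!\log|\D u|=\D^\top\!\log P$, what remains is
\begin{equation*}
Lf=f\,\big(\alpha|\mathring\hh|^2+|\D^\top\!\log P|^2\big).
\end{equation*}
Green's identity now gives
\begin{equation*}
\dive\Big(\frac{v^2}{u}\,\D P\Big)=\dive\Big(\frac{v\,\D f-f\,\D v}{u}\Big)=\frac{v\,Lf-f\,Lv}{u}=\frac{v^2}{u}\,P\,\big(\alpha|\mathring\hh|^2+|\D^\top\!\log P|^2\big).
\end{equation*}
This is~\eqref{eq:id} for $\Psi(y)=y$, and the general case follows from the chain rule.
\end{proof}

\subsection{The case of a constant quotient.}

\begin{proposition}
\label{prop:rigid}
If $P$ is constant on a nonempty open set, then $(M,g_0,u)$ is isometric to the Schwarzschild solution of mass $m$.
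\end{proposition}

\begin{proof}
Let $c$ be the constant. The function $|\D u|^2-(c\,v)^{2/\alpha}$ is real analytic on the connected manifold $M\setminus\pa M$, so it vanishes identically. Thus $P\equiv c$, and $c=(m(n-2))^\alpha$ by~\eqref{eq:asym}. Define $r=r(u)$ by $r^{2-n}=v$. Then
\begin{equation*}
u^2=1-2m\,r^{2-n},\qquad|\D u|=m(n-2)\,r^{1-n}>0,\qquad\frac{dr}{du}=\frac{u}{|\D u|}.
\end{equation*}
Identity~\eqref{eq:id} with $\Psi(y)=y$ gives $\mathring\hh=0$, and~\eqref{eq:nuP} gives $\HHH=(n-1)\,u/r$. All principal curvatures of the level sets are therefore equal to $u/r$.

Since $u$ is proper and has no critical points, the flow of $\D u/|\D u|^2$ identifies $M$ with $[u_0,1)\times\pa M$. In this product $g_0=|\D u|^{-2}du\otimes du+g_u$, where the metrics $g_u$ on $\pa M$ satisfy
\begin{equation*}
\pa_ug_u=\frac{2\,\hh}{|\D u|}=\frac2r\,\frac{dr}{du}\,g_u.
\end{equation*}
Hence $g_u=r^2\gamma$ for a fixed metric $\gamma$, and $g_0=u^{-2}dr\otimes dr+r^2\gamma$ where $u>0$.

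It remains to identify $\gamma$. For a $2$-plane $\Pi$ tangent to $\pa M$, the Gauss equation on $\{u=t\}$ relates the sectional curvatures by
\begin{equation*}
K_\gamma(\Pi)=r^2K_{g_0}(\Pi)+t^2.
\end{equation*}
The left hand side is independent of $t$. By~\eqref{eq:asym} we have $r\sim|x|$, and the right hand side tends to $1$ as $t\to1$. So $K_\gamma\equiv1$. Being diffeomorphic to the level sets near infinity, $\pa M$ is a sphere of dimension at least $2$, and so it is simply connected. By the Killing--Hopf Theorem, $(\pa M,\gamma)$ is the unit round sphere, and we have obtained~\eqref{eq:schw}.
\end{proof}

\section{Integral identities}
\label{sec:integral}

In view of~\eqref{eq:DP}, the vector field
\begin{equation}
\label{eq:X}
X=\frac{v^2}{u}\,\D P^\beta=\beta\,v^2P^\beta\Big(\alpha\,\frac{\Ric(\nu)}{|\D u|}+\frac{2\,\D u}{1-u^2}\Big)
\end{equation}
is smooth on the whole of $M_*$, including $\pa M$ when $u_0=0$. If $p\geq3$, then $\beta>1$, and Proposition~\ref{prop:id} with $\Psi(y)=y^\beta$ shows that
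\begin{equation}
\label{eq:divX}
\dive X\geq\beta(\beta-1)\,\frac{v^2}{u}\,P^{\beta-2}\,|\D P|^2\geq0\qquad\hbox{in $M_*\setminus\pa M$.}
\end{equation}
We denote the flux of $X$ by $G(t)=\int_{\Sigma_t}\langle X,\nu\rangle\,\rmd\sigma$, and the volume measure by $\mu$.

\begin{proposition}
\label{prop:int}
Let $u_0\leq s<t<1$ and $E=M_*\cap\{s\leq u\leq t\}$. Then
\begin{align}
\label{eq:int1}
U_p(t)-U_p(s)&=\int_E\langle\D P^\beta,\D u\rangle\,\rmd\mu&&\hbox{for $p\geq1$,}\\
\label{eq:int2}
G(t)-G(s)&=\int_E\dive X\,\rmd\mu&&\hbox{for $p\geq3$.}
\end{align}
All the terms are finite, and both integrands are bounded on $E$.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:div} to $P^\beta\D u$, whose divergence is $\langle\D P^\beta,\D u\rangle$, and to $X$. On the compact set $\{u\leq t\}$ the quantities $1/v$, $|\D u|$, $|\DD u|$ and $|\Ric|$ are bounded. Hence, on $E$,
\begin{equation*}
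P^\beta\leq C\,|\D u|^{p-1},\qquad|\mathring\hh|+|\D\log P|\leq C/|\D u|.
\end{equation*}
For $p\geq1$ it follows that $|P^\beta\D u|\leq C|\D u|$ and that $\langle\D P^\beta,\D u\rangle$ is bounded. With~\eqref{eq:UpP}, this gives~\eqref{eq:int1}.

By~\eqref{eq:X} and~\eqref{eq:id}, we also have $|X|\leq C|\D u|^{p-2}$ and $u\,|\dive X|\leq C|\D u|^{p-3}$. The factor $u$ causes no trouble: $X$ is smooth on a compact neighborhood of $\pa M$ contained in $M_*$, and $u$ has a positive lower bound outside that neighborhood. So, for $p\geq3$, we have $|X|\leq C|\D u|$ and $|\dive X|\leq C$ on $E$, and~\eqref{eq:int2} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:refined}}
\label{sec:proofs}

\subsection{Continuity.}
Each $\Sigma_t$ is a smooth hypersurface, so $\mu(\Sigma_t)=0$. By dominated convergence, the right hand sides of~\eqref{eq:int1} and~\eqref{eq:int2} depend continuously on $s$ and $t$. Thus $U_p$ is continuous for $p\geq1$, which is Theorem~\ref{thm:main}-(i), and $G$ is continuous for $p\geq3$.

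\subsection{Differentiability.}
\label{sub:diff}
Let $p\geq3$ and write $v(t)=(1-t^2)/(2m)$. Since $\D P^\beta=u\,v^{-2}X$, the coarea formula on $M_*$ turns~\eqref{eq:int1} into
\begin{equation}
\label{eq:UG}
U_p(t)-U_p(s)=\int_s^t\frac{\tau}{v(\tau)^2}\,G(\tau)\,\rmd\tau.
\end{equation}
The integrand is continuous. Hence $U_p$ is of class $\mathscr C^1$ on $[u_0,1)$, with
\begin{equation}
\label{eq:U'}
U_p'(t)=\frac{t}{v(t)^2}\,G(t)=\int_{\Sigma_t}\beta\,P^\beta\,\langle\D\log P,\nu\rangle\,\rmd\sigma.
\end{equation}
Substituting~\eqref{eq:nuP} and using $\alpha\beta=p-1$, we obtain the formula in~\eqref{eq:der}.

\subsection{Monotonicity and rigidity.}
\label{sub:mono}
By~\eqref{eq:divX} and~\eqref{eq:int2}, $G$ is nondecreasing. Since $\tau/v(\tau)^2$ is the derivative of $m/v(\tau)$, formula~\eqref{eq:UG} yields
\begin{equation*}
U_p(t)-U_p(s)\geq m\,G(s)\Big(\frac1{v(t)}-\frac1{v(s)}\Big)\qquad\hbox{for $s<t$.}
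\end{equation*}
As $t\to1$, the term in parentheses tends to $+\infty$. The left hand side stays bounded, because $U_1$ is constant by~\eqref{eq:int1} and $0\leq U_p\leq(\sup_MP)^\beta\,U_1$. Therefore $G\leq0$ on $[u_0,1)$, and $U_p'\leq0$.

Suppose now that $G(s)=0$ for some $s\in[u_0,1)$. Being nondecreasing and nonpositive, $G$ vanishes on $[s,1)$. By~\eqref{eq:int2} and~\eqref{eq:divX}, $\D P=0$ on the nonempty open set $M_*\cap\{u>s\}$, and Proposition~\ref{prop:rigid} shows that the solution is Schwarzschild. For $s>0$, the condition $U_p'(s)=0$ is equivalent to $G(s)=0$. This proves Theorem~\ref{thm:main}-(ii).

\subsection{Null Dirichlet boundary conditions.}
Let $u_0=0$ and $p\geq3$. By~\eqref{eq:U'} and the continuity of $G$, we have $U_p'(0)=\lim_{t\to0^+}U_p'(t)=0$ and $U_p''(0)=(2m)^2\,G(0)$. By Subsection~\ref{sub:mono}, this number is nonpositive, and it can vanish only on the Schwarzschild solution. Evaluating~\eqref{eq:X} at $u=0$, we find
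\begin{equation*}
U_p''(0)=(p-1)\,(2m)^\beta\int_{\pa M}|\D u|^{p-2}\Big[\Ric(\nu,\nu)+\frac2\alpha\,|\D u|^2\Big]\rmd\sigma.
\end{equation*}
By~\eqref{eq:pb}, the scalar curvature of $g_0$ is zero and $\DD u=0$ on $\pa M$. The boundary is thus totally geodesic, and the Gauss equation gives $2\,\Ric(\nu,\nu)=-\RRR^{\pa M}$. This is~\eqref{eq:der2}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\subsection{Smaller exponents.}
We turn to Theorem~\ref{thm:refined}. Statement (i) holds because the compact level sets foliate $\{u>\overline u_0\}$ smoothly. In (ii), the assumption on $p$ means that $\beta\geq1$. With $\eta$ as in the Appendix, set
\begin{equation*}
\Psi_j(y)=\int_0^y\beta\,z^{\beta-1}\,\eta(jz)\,\rmd z.
\end{equation*}
These functions are smooth, convex and nondecreasing. They vanish near $y=0$ and increase to $y^\beta$ as $j\to\infty$. Replace $P^\beta$ by $\Psi_j(P)$ in~\eqref{eq:UpP} and in $X=(v^2/u)\,\D P^\beta$. The two vector fields of Proposition~\ref{prop:int} then vanish near the critical set, so Theorem~\ref{thm:div} applies to them, and $\dive X\geq0$ by~\eqref{eq:id}. As in Subsections~\ref{sub:diff} and~\ref{sub:mono}, the function $t\mapsto\int_{\Sigma_t}\Psi_j(P)\,|\D u|\,\rmd\sigma$ is nonincreasing. Letting $j\to\infty$, so is $U_p$.

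On $\{u\geq\overline u_0\}$ no truncation is needed: \eqref{eq:int1} and~\eqref{eq:int2} hold there by the usual Divergence Theorem, and $\dive X\geq0$ by~\eqref{eq:id}. If $U_p'(s)=0$ for some $s>\overline u_0$, we deduce as before that $G=0$ on $[s,1)$. Hence $U_p$ is constant on $[s,1)$ and $\dive X=0$ on $\{u>s\}$, where~\eqref{eq:id} then gives $\D^\top P=0$. For $t$ close to $1$ the level set $\Sigma_t$ is connected, so $P^\beta$ is constant on it, with value $U_p(t)/U_1(t)$. This value does not depend on $t$, and Proposition~\ref{prop:rigid} applies.\qed

\renewcommand{\theequation}{A-\arabic{equation}}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\section*{Appendix}

The following form of the Divergence Theorem holds between any two level sets of $u$, regular or not. We fix a smooth nondecreasing function $\eta:[0,+\infty)\to[0,1]$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,+\infty)$.

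\begin{theorem}
\label{thm:div}
Let $u_0\leq s<t<1$ and $E=M_*\cap\{s\leq u\leq t\}$. Let $Y$ be a smooth vector field on $M_*$ with $|Y|\leq C\,|\D u|$ and $|\dive Y|\leq C$ on $E$. Then $\langle Y,\nu\rangle$ is integrable on $\Sigma_s$ and $\Sigma_t$, and
\begin{equation*}
\int_{\Sigma_t}\langle Y,\nu\rangle\,\rmd\sigma-\int_{\Sigma_s}\langle Y,\nu\rangle\,\rmd\sigma=\int_E\dive Y\,\rmd\mu.
\end{equation*}
\end{theorem}

\begin{proof}
The set $E$ is a smooth manifold of finite volume with boundary $\Sigma_s\sqcup\Sigma_t$. The functions $\eta_\ep=\eta(|\D u|/\ep)$ have compact support in $E$ and increase to $1$ there as $\ep\downarrow0$. By the usual Divergence Theorem,
\begin{equation}
\label{eq:cut}
\int_{\Sigma_t}\eta_\ep\langle Y,\nu\rangle\,\rmd\sigma-\int_{\Sigma_s}\eta_\ep\langle Y,\nu\rangle\,\rmd\sigma=\int_E\big(\eta_\ep\dive Y+\langle\D\eta_\ep,Y\rangle\big)\,\rmd\mu.
\end{equation}
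The term $\langle\D\eta_\ep,Y\rangle$ vanishes unless $\ep\leq|\D u|\leq2\ep$. It is therefore bounded by $2C\,|\DD u|\sup\eta'$, and it tends to zero at every point of $E$. By dominated convergence, the right hand side of~\eqref{eq:cut} tends to $\int_E\dive Y\,\rmd\mu$.

Take first $Y=\D u$ and $s=u_0$. Monotone convergence on the left hand side gives $\int_{\Sigma_t}|\D u|\,\rmd\sigma=\int_{\pa M}|\D u|\,\rmd\sigma<+\infty$ for every $t$. For a general $Y$, the integrands on the left hand side are thus dominated by the integrable function $C\,|\D u|$, and we can let $\ep\downarrow0$ there too.
\end{proof}

\end{document}
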